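\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\bslambda}{{\boldsymbol\lambda}}
\newcommand{\bsmu}{{\boldsymbol\mu}}
\newcommand{\rc}{\rho_{\rm c}}
\newcommand{\sigc}{\sigma_{\rm c}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\todi}{\stackrel{\rm d}{\longrightarrow}}
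\newcommand{\topr}{\stackrel{\rm p}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The condensate of random partitions in a trap]{Location and fluctuations of the condensate for random partitions in a trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spatial random partitions on $\bbZ^d$ in a trap $V(x)\sim\|x\|^\delta$, above the transition density. Without any regularity of the weights, we find the optimal bound on the radius of the condensate. It gives the sharp growth condition for condensation at the origin, for which $\delta<d$ is necessary. We then obtain the limit laws of the size of the condensate for every $\delta>0$, for all regularly varying weights, and for a class of faster decaying weights that contains all stretched exponentials. This completes the phase diagram of Ercolani, Jansen and Ueltschi.
\end{abstract}

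\maketitle

{\footnotesize 2020 Math.\ Subj.\ Class.: 60F05, 60K35, 82B05.}

\tableofcontents

\section{Introduction}

Spatial random partitions were introduced by Ercolani, Jansen and Ueltschi \cite{EJU} as a common framework for the ideal Bose gas, the zero-range process, particle clustering and spatial permutations. Particles on $\bbZ^d$ are grouped in components. A component of size $j$ carries a weight $\theta_j/j$, and its particles feel a trap that behaves like $\|x\|^\delta$ near the origin. Above a transition density, a positive fraction of the particles belongs to large components and forms a condensate.

It is proved in \cite{EJU} that the condensate sits at the origin if $\delta<d$ and if the single-site partition functions satisfy $|\log h_k|=O(k^{(1-\delta/d)/2})$. Its fluctuations are found there in a part of the phase diagram of the weights $\theta_j=j^\gamma$. Several questions are left open: at which $\delta$ the trap stops holding the condensate; what the fluctuations are in the rest of the diagram, including $\delta\ge d$; and whether normal fluctuations persist, around a shifted mean, when the weights grow or decay fast. We answer these questions, and we find the optimal form of the condition on $h_k$.

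The model is recalled in Section \ref{sec:setting}. Section \ref{sec:location} deals with weights that have no regularity. We bound the radius of the condensate (Theorem \ref{thm:radius}) and show that the bound cannot be improved (Theorem \ref{thm:sharp}). For $\delta<d$, it follows that a one-sided bound $h_k\ge\e{-f(k)}$ forces condensation at the origin if and only if $f(k)=O(k^{1-\delta/d})$. In particular, the hypothesis on $h_k$ cannot be dropped altogether. In Section \ref{sec:giant} we give a criterion for the condensate to be a single component, and we locate this component for every $\delta$.

The last two sections concern regular weights. In Section \ref{sec:ensembles} we show that the system outside the condensate is close in total variation to a grand-canonical one, whose activity may be slightly below or slightly above the critical value. The limit laws follow in Section \ref{sec:fluct}; see Theorem \ref{thm:fluct} and Table \ref{table}. Earlier work is discussed next to each result. The density is fixed and supercritical throughout, and we do not treat the critical point.

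\section{Spatial partitions in a trap}
\label{sec:setting}

\subsection{Setting}

A \emph{spatial partition} $\bslambda=(\lambda_x)_{x\in\bbZ^d}$ assigns an integer partition to each site. Let $R_{xj}$ be the number of components of size $j$ at the site $x$, and set
\[
H_x=\sum_j jR_{xj},\qquad R_j=\sum_x R_{xj},\qquad N=\sum_x H_x,\qquad M=\sum_{x\ne0}H_x .
\]
We write $H_*=\max_xH_x$ for the largest site occupation and $T=\max\{j:R_j\ge1\}$ for the size of the largest component. The measure of \cite{EJU} on spatial partitions with $N=n$ is
\begin{equation}\label{eq:P}
\bbP_{L,n}(\bslambda)=\frac1{Z_{L,n}}\prod_{x\in\bbZ^d}\prod_{j\ge1}\frac1{R_{xj}!}\Bigl(\frac{\theta_j}j\,\e{-jV(x/L)}\Bigr)^{R_{xj}} .
\end{equation}
Fix $\delta>0$ and let $\kappa=d/\delta$. The following is assumed in the whole article.

\begin{assumption}\label{ass1}
The potential $V:\bbR^d\to[0,\infty]$ satisfies $V(0)=0$ and
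\begin{itemize}
\item[(i)] $V(x)\sim\|x\|^\delta$ as $x\to0$;
\item[(ii)] $\inf_{\|x\|>r}V(x)>0$ for every $r>0$;
\item[(iii)] $L^{-d}\sum_x\e{-jV(x/L)}\to\int\e{-jV}<\infty$ as $L\to\infty$, for every $j\in\bbN$.
\end{itemize}
The weights satisfy $\theta_j>0$, $\frac1j\log\theta_j\to0$ and $\sum_j\theta_jj^{-\kappa}<\infty$.
\end{assumption}

This is essentially Assumption 2 of \cite{EJU} without the restriction $\delta<d$; we have stated (ii) so as to exclude a second minimum. Since $\int\e{-jV}\asymp j^{-\kappa}$ by Lemma \ref{lem:W} below, the last condition says that the \emph{transition density}
\[
\rc=\sum_{j\ge1}\theta_j\int_{\bbR^d}\e{-jV(x)}\,\dd x
\]
is finite. We fix $\rho>\rc$ and let $n,L\to\infty$ with $n=\rho L^d$. We use the notation
\[
\ell=L^\delta,\qquad m=(\rho-\rc)L^d,
\]
so that $L^d=\ell^\kappa$. Constants $c,C>0$ do not depend on $L$ and may change from line to line. Inequalities are meant for $L$ large, and non-integer indices are rounded up.

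\subsection{Poisson random variables}

Set
\[
W_j=\sum_{x\ne0}\e{-jV(x/L)},\qquad w_j=\frac{\theta_j}j(1+W_j),\qquad p_j(x)=\frac{\e{-jV(x/L)}}{1+W_j},
\]
and define $h_k$ by
\begin{equation}\label{eq:h}
\sum_{k\ge0}h_kz^k=\exp\Bigl(\sum_{j\ge1}\frac{\theta_j}jz^j\Bigr),
\end{equation}
with $h_k=0$ for $k<0$. Note that $h_k\ge\theta_k/k$.

Let $\bbQ_s^J$ be the measure under which the $R_{xj}$ are independent Poisson variables with means $\frac{\theta_j}j\e{-sj-jV(x/L)}\one_{j\le J}$, and let $\bbE_s^J$ be its expectation. We omit $J$ when $J=\infty$ and $s$ when $s=0$. Three facts follow directly from \eqref{eq:P}; see \cite[Section 2]{EJU}. First, if $J\ge n$ and $\sum_{j\le J}w_j\e{-sj}<\infty$, then
\begin{equation}\label{eq:cond}
\bbP_{L,n}=\bbQ_s^J(\,\cdot\mid N=n).
\end{equation}
Second, if $s\ge0$ and the event $B$ depends only on $(\lambda_x)_{x\ne0}$, then
\begin{equation}\label{eq:density}
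\bbP_{L,n}(B)=\frac{\bbE_s[\one_B\,h_{n-M}\,\e{sM}]}{\bbE_s[h_{n-M}\,\e{sM}]} .
\end{equation}
Third, the law of $(R_j)$ under $\bbP_{L,n}$ is $Z_{L,n}^{-1}\prod_jw_j^{R_j}/R_j!$. Given $(R_j)$, the components choose their sites independently, a component of size $j$ according to $p_j$.

\subsection{Sums over sites}

Let $v=\int_{\bbR^d}\e{-\|x\|^\delta}\dd x$ and $\Theta(u)=\sum_{x\ne0}\e{-u\|x\|^\delta}$. We have $\Theta(u)\sim vu^{-\kappa}$ as $u\to0$ and $\Theta(u)=O(\e{-u})$ as $u\to\infty$.

\begin{lemma}\label{lem:W}\hfill
\begin{itemize}
\item[(a)] For all $j\ge1$, $W_j\le C(\ell/j)^\kappa\e{-cj/\ell}$ and $1+W_j\asymp1+(\ell/j)^\kappa$.
\item[(b)] If $j\to\infty$ and $j/\ell\to0$, then $W_j\sim v(\ell/j)^\kappa$. If $j/\ell\to u\in(0,\infty)$, then $W_j\to\Theta(u)$.
\item[(c)] For $0<r\le L$ and $j\ge1$, $\sum_{\|x\|>r}p_j(x)\le C\e{-cj(r/L)^\delta}$.
\end{itemize}
\end{lemma}

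\begin{proof}
Given $\eps\in(0,1)$, choose $r_0$ such that $|V(x)-\|x\|^\delta|\le\eps\|x\|^\delta$ for $\|x\|\le r_0$. By (ii), and (iii) with $j=1$, the sites $\|x\|>r_0L$ contribute at most $C_\eps L^d\e{-c_\eps j}$ to $W_j$. The same holds for the potential $\|x\|^\delta$. Hence
\[
\Theta\bigl((1+\eps)j/\ell\bigr)-C_\eps L^d\e{-c_\eps j}\le W_j\le\Theta\bigl((1-\eps)j/\ell\bigr)+C_\eps L^d\e{-c_\eps j}.
\]
This gives (b) and the upper bounds in (a). For the lower bound, there are at least $c(\ell/j)^\kappa$ sites with $\|x\|\le r_0Lj^{-1/\delta}$, and $jV(x/L)$ is bounded on them. In (c) we may take $j\ge2$. Since $V(x/L)\ge c(r/L)^\delta$ for $\|x\|>r$, the sum is at most $\e{-cj(r/L)^\delta/2}\,W_{\lfloor j/2\rfloor}/(1+W_j)$, and we apply (a).
\end{proof}

By (a) and dominated convergence, $\rc^L:=L^{-d}\,\bbE M=L^{-d}\sum_j\theta_jW_j$ tends to $\rc$.

\section{Location of the condensate}
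\label{sec:location}

\subsection{The radius of the condensate}

We call $f:\bbN\to[1,\infty)$ a \emph{gauge} if $f$ is non-decreasing, $f(k)/k$ is non-increasing and tends to $0$, and $f(k)/\log k\to\infty$. The only information about the weights that we use is a bound
\begin{equation}\label{eq:gauge}
h_k\ge\e{-f(k)}\qquad\text{for all }k\ge1 .
\end{equation}
This is no restriction. Indeed $g(k)=\max(\sqrt k,-\log h_k)$ is $o(k)$ by Assumption \ref{ass1}, and $f(k)=\sup_ig(i)\min(1,k/i)$ is a gauge that satisfies \eqref{eq:gauge}. With a gauge we associate the radius
\[
r_n=\Bigl(\frac{f(n)}{n^{1-\delta/d}}\Bigr)^{1/\delta}.
\]

\begin{theorem}[Confinement]\label{thm:radius}
Let $f$ be a gauge such that \eqref{eq:gauge} holds. Then for every $\eps>0$,
\[
\frac1{L^d}\sum_{\|x\|\le\eps r_n}H_x\topr\rho-\rc .
\]
\end{theorem}

The condensate therefore lies within distance $o(r_n)$ of the origin. If $r_n$ is bounded, it is at the origin. In all other cases, the $o(r_n)$ cannot be improved.

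\begin{theorem}[Optimality]\label{thm:sharp}
Let $f$ be a gauge such that $(r_n)$ is unbounded, and let $\eps_n>0$ tend to $0$. There exist weights satisfying Assumption \ref{ass1} and \eqref{eq:gauge}, and a sequence $n_i\to\infty$, such that for every $\rho>\rc$ we have, along $n=n_i$,
\[
\frac1{L^d}\sum_{\|x\|\le\eps_nr_n}H_x\topr0\qquad\text{and}\qquad\frac{H_*}{L^d}\topr0 .
\]
\end{theorem}

In these examples no site is macroscopically occupied although $\rho>\rc$. A similar ``generalized condensation'' is known for the ideal Bose gas in very anisotropic boxes \cite{vdBL}. Here it is caused by the weights.

\begin{corollary}[Occupation of the origin]\label{cor:origin}\hfill
\begin{itemize}
\item[(a)] If $\delta<d$ and $h_k\ge\exp(-Ck^{1-\delta/d})$ for some $C$ and all $k$, then $H_0/L^d\topr\rho-\rc$.
\item[(b)] Statement (a) becomes false if $Ck^{1-\delta/d}$ is replaced by any gauge that is not $O(k^{1-\delta/d})$.
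\item[(c)] If $\delta\ge d$, the convergence in (a) fails for all weights. If $\delta>d$, then $H_0/L^d\topr0$.
\end{itemize}
\end{corollary}

Compared with \cite[Theorem 6.1]{EJU}, part (a) doubles the exponent and needs no upper bound on $h_k$. The condition is optimal among lower bounds, but it is not necessary for an individual sequence; see Theorem \ref{thm:giant}.

As in \cite{BP,BU,EJU}, we use \eqref{eq:density} to transfer estimates from $\bbQ$ to $\bbP_{L,n}$. The gain comes from doing this only for components below a suitable size. The larger ones are located with the help of $p_j$. Let
\[
F=\max\bigl(f(n),n^{1-\delta/d}\bigr),\qquad\xi=n/F .
\]
Both tend to infinity.

\begin{lemma}\label{lem:short}
Fix $A>0$. Let $D=D_n$ be any set of pairs $(x,j)$ with $x\ne0$ and $j\le A\xi$, and let $M_D=\sum_{(x,j)\in D}jR_{xj}$. Then $(M_D-\bbE M_D)/n\to0$ in $\bbP_{L,n}$-probability.
\end{lemma}

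\begin{proof}
Take $z=\e{-1/\ell}$ in \eqref{eq:h}. Since $j^{\kappa-1}\e{-j/\ell}\le C\max(1,\ell^{\kappa-1})\le CF$, we get for $k\le n$
\[
\log h_k\le\frac n\ell+CF\sum_j\frac{\theta_j}{j^\kappa}\le CF .
\]
By Markov's inequality and $\rc<\rho$, we also have $\bbE h_{n-M}\ge\e{-F}\bbQ(M\le n)\ge c\,\e{-F}$. So \eqref{eq:density} gives $\bbP_{L,n}(B)\le\e{C_0F}\bbQ(B)$, with a fixed constant $C_0$.

Fix $u>0$ and let $t=\pm u/\xi$. By Lemma \ref{lem:W} (a) and dominated convergence,
\[
\log\bbE\,\e{t(M_D-\bbE M_D)}\le t^2\e{uA}\sum_{j\le A\xi}j\theta_jW_j\le Cu^2\e{uA}F\sum_{j\le A\xi}\frac j\xi\,\frac{\theta_j}{j^\kappa}=o(F).
\]
Hence $\bbQ(|M_D-\bbE M_D|>\eta n)\le2\e{-u\eta F+o(F)}$ for $\eta>0$, and we choose $u>C_0/\eta$.
\end{proof}

For fixed $j$ we have $\bbE_{L,n}(jR_{0j})\le np_j(0)=O(1)$. The lemma thus recovers the following statement from \cite[Theorem 5.2]{EJU}: for all weights and every fixed $j$,
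\begin{equation}\label{eq:small}
\frac{jR_j}{L^d}\topr\theta_j\int\e{-jV}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
Let $r=n^{1/d}\xi^{-1/\delta}=\max(r_n,1)$, and note that $r=o(L)$. Apply Lemma \ref{lem:short} to $D=\{(x,j):\|x\|>\eps r,\ j\le A\xi\}$. The excluded ball contains $o(L^d)$ sites, so $L^{-d}\bbE M_D\to\rc$ by dominated convergence, and $M_D/L^d\topr\rc$.

If $j>A\xi$, then $j(\eps r/L)^\delta\ge A\eps^\delta\rho^{\delta/d}$. Conditioning on $(R_j)$ and using Lemma \ref{lem:W} (c), we see that the components of size $j>A\xi$ put an expected mass of at most $Cn\e{-cA\eps^\delta}$ outside the ball. Since $A$ is arbitrary, $L^{-d}\sum_{\|x\|>\eps r}H_x\topr\rc$. This is the claim with $r$ instead of $r_n$, for every $\eps$. Finally, the lattice ball of radius $\eps r_n$ contains that of radius $\min(\eps,\frac12)r$ and is contained in that of radius $\eps r$.
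\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:origin}]
Parts (a) and (b) follow from Theorems \ref{thm:radius} and \ref{thm:sharp}. For (c), note that $p_j(0)$ increases with $j$. So for every $K$,
\[
\bbE_{L,n}H_0\le np_K(0)+p_n(0)\,\bbE_{L,n}\sum_{j>K}jR_j .
\]
Using \eqref{eq:small} and letting $K\to\infty$, we get $\limsup L^{-d}\bbE_{L,n}H_0\le(\rho-\rc)\lim p_n(0)$. By Lemma \ref{lem:W}, the last limit is $1/(1+\Theta(\rho))<1$ if $\delta=d$, and $0$ if $\delta>d$.
\end{proof}

\subsection{Delocalized condensates}

We now prove Theorem \ref{thm:sharp}. The weights will be nearly as small as \eqref{eq:gauge} allows, except on sparse blocks where they are nearly as large as $\rc<\infty$ allows. At suitable values of $n$, the excess mass then goes to components whose size lies in one block. These components are too small to be confined.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
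Let $n_0=1$. We choose $n_1<n_2<\dots$ inductively so that, with $j_i=\lceil i^2n_i/f(n_i)\rceil$,
\begin{equation}\label{eq:choice}
\frac{n_i}{f(n_i)}>n_{i-1},\qquad 2j_i\le\frac{n_i}i,\qquad(1+\eps_{n_i}r_{n_i})^d\,\frac{j_i^\kappa}{n_i}\le\frac1i,
\end{equation}
and so that $2^{-i}j^{\kappa-1}\ge j\e{-f(j)}$ for all $j\ge j_i$. The left side of the third inequality is at most $(2i^2)^\kappa(r_{n_i}^{-1}+\eps_{n_i})^d$, so this inequality holds if $n_i$ and $r_{n_i}$ are large enough. The other conditions hold for all large $n_i$. The blocks $I_i=[j_i,2j_i]$ satisfy $I_i\subset(n_{i-1},n_i]$. Define
\[
\theta_j=\begin{cases}2^{-i}j^\kappa&\text{if }j=j_i,\\ 2^{-i}j^{\kappa-1}&\text{if }j_i<j\le2j_i,\\ j\,\e{-f(j)}&\text{if $j$ is in no block.}\end{cases}
\]
Then $\sum_j\theta_jj^{-\kappa}<\infty$, and $\frac1j\log\theta_j\to0$ because $j_i\ge i^2$. Also $h_k\ge\theta_k/k\ge\e{-f(k)}$.

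Let $n=n_i$. Write $N=N'+N''$ with $N''=\sum_{j\in I_i}jR_j$. The two terms are independent under $\bbQ^n$. Take $t=f(n)/2n$. We have $tj\le f(j)/2$ for all $j\le n$, and $tj\le\frac12$ on the earlier blocks. By dominated convergence,
\[
\log\bbE^n\e{tN'}\le t\sum_{j\le n,\ j\notin I_i}\theta_j(1+W_j)\,\e{tj}=tL^d(\rc+o(1)).
\]
Hence, for fixed $\eta\in(0,\rho-\rc)$,
\begin{equation}\label{eq:Nprime}
\bbQ^n\bigl(N'>(\rc+\eta)L^d\bigr)\le\e{-c\eta f(n)}.
\end{equation}

By \eqref{eq:choice} and Lemma \ref{lem:W} (a), we have $w_{j_i}\asymp2^{-i}n/j_i$, and $w_j\asymp2^{-i}n/j_i^2$ for $j_i<j\le2j_i$. Every integer $k\in(j_i,n]$ can be written $k=aj_i+j$ with $0\le a\le n/j_i$ and $j_i<j\le2j_i$. Using $a!\le a^a$ and $n/j_i\le f(n)/i^2$, we get
\begin{align*}
\bbQ^n(N''=k)&\ge\e{-Cn/j_i}\,\frac{w_{j_i}^a}{a!}\,w_j\ge\frac1n\,\e{-Cn/j_i}(c2^{-i})^{n/j_i+1}\\
&\ge\exp\Bigl(-\frac{Cf(n)}i-\log n\Bigr)=\e{-o(f(n))}.
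\end{align*}
Outside the event in \eqref{eq:Nprime} we have $n-N'\in(j_i,n]$, so $\bbQ^n(N=n)\ge\e{-o(f(n))}$. By \eqref{eq:cond} and \eqref{eq:Nprime}, $N'\le(\rc+\eta)L^d$ with $\bbP_{L,n}$-probability tending to $1$. By \eqref{eq:small}, components of bounded size already contribute a density arbitrarily close to $\rc$ to $N'$. So the components of size larger than $2j_i$ have total mass $o(n)$ in probability.

Let $\tilde H_x=\sum_{j\le2j_i}jR_{xj}$ and condition on $(R_j)$. For $j\le2j_i$ we have $p_j(x)\le Cj_i^\kappa/n$ for all $x$. By \eqref{eq:choice},
\[
\bbE_{L,n}\sum_{\|x\|\le\eps_nr_n}\tilde H_x\le\frac{Cn}i,\qquad
\bbE_{L,n}\sum_x\tilde H_x^2\le2j_in+Cn^2\,\frac{j_i^\kappa}n\le\frac{Cn^2}i .
\]
Both claims follow.
\end{proof}

\section{The giant component}
\label{sec:giant}

Corollary \ref{cor:origin} (c) does not say where the condensate goes in a shallow trap. For decaying weights with mild regularity, it remains a single component. Let $X$ be the site of the largest component (ties are broken arbitrarily), and let
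\[
c_j=\sup_{k\ge j}\frac{\theta_k}{\theta_{k+j}} .
\]

\begin{theorem}[Giant component]\label{thm:giant}
Suppose that $\sum_jc_j\theta_j(j^{-1}+j^{-\kappa})<\infty$. Then $T/L^d\topr\rho-\rc$, and the second largest component has size $o(L^d)$ in probability. Moreover:
\begin{itemize}
\item[(a)] If $\delta<d$, then $\bbP_{L,n}(X=0)\to1$.
\item[(b)] If $\delta=d$, then $X$ converges in law to the distribution on $\bbZ^d$ proportional to $\e{-(\rho-\rc)\|x\|^d}$.
\item[(c)] If $\delta>d$, then $X/L^{1-d/\delta}$ converges in law to the distribution on $\bbR^d$ with density proportional to $\e{-(\rho-\rc)\|y\|^\delta}$.
\end{itemize}
\end{theorem}

The hypothesis is a spatial version of the condition of Betz, Ueltschi and Velenik \cite{BUV} for a giant cycle in weighted permutations. An analogous transition in the location was predicted by Godr\`eche and Luck \cite{GL} for the zero-range process with i.i.d.\ site disorder and power-law weights. It was proved for that model by Mailler, M\"orters and Ueltschi \cite{MMU}.

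The proof compares a configuration with the one in which a component has been merged into the largest. Let $\hat R_j=R_j-\one_{T=j}$.

\begin{lemma}\label{lem:merge}
For all $j\ge1$, we have $\bbE_{L,n}\hat R_j\le Cc_jw_j$.
\end{lemma}

\begin{proof}
Fix $k\ge j$. Let $Z'$ be the sum of $\prod_iw_i^{R_i}/R_i!$ over the partitions of $n-j-k$ with all parts at most $k$. Removing one part $j$ and one part $k$, we get
\[
\bbE_{L,n}[\hat R_j\one_{T=k}]\le\bbE_{L,n}[\hat R_jR_k\one_{T=k}]=w_jw_k\frac{Z'}{Z_{L,n}}\le\frac{w_jw_k}{w_{j+k}}\,\bbP_{L,n}(T=j+k).
\]
By Lemma \ref{lem:W} (a), $w_k/w_{j+k}\le Cc_j$. It remains to sum over $k\ge j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:giant}]
We have $n-T=\sum_{j\le n}j\hat R_j$, and by Lemma \ref{lem:merge},
\[
\bbE_{L,n}\sum_{K<j\le n}j\hat R_j\le C\sum_{K<j\le n}c_j\theta_j\Bigl(1+\frac{L^d}{j^\kappa}\Bigr)\le Cn\sum_{j>K}c_j\theta_j\Bigl(\frac1j+\frac1{j^\kappa}\Bigr).
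\]
The last sum vanishes as $K\to\infty$. With \eqref{eq:small}, this proves the claims about the sizes.

Given $(R_j)$ with a unique largest component, $X$ has the law $p_T$. The ratio $m/\ell$ tends to $\infty$, $\rho-\rc$ or $0$ in the three cases. So Lemma \ref{lem:W} shows that
\begin{equation}\label{eq:pk}
\frac{1+W_k}{1+W_m}\to1\quad\text{and}\quad\sum_x|p_k(x)-p_m(x)|\to0\qquad\text{whenever }k\sim m .
\end{equation}
The second limit follows from the first because $\e{-kV}$ is monotone in $k$. It is thus enough to consider $p_m$. In case (a), $W_m\to0$. In case (b), $W_m\to\Theta(\rho-\rc)$ and $mV(x/L)\to(\rho-\rc)\|x\|^d$. In case (c), $1+W_m\sim v(\rho-\rc)^{-\kappa}L^{d(1-\kappa)}$, and $mV(x/L)\to(\rho-\rc)\|y\|^\delta$ for $x=L^{1-\kappa}y$, uniformly for bounded $y$.
\end{proof}

\section{Equivalence of ensembles}
\label{sec:ensembles}

\subsection{Regular weights and the effective activity}

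A positive sequence $(\theta_j)$ is \emph{regularly varying with index $\gamma$} if $\theta_{uk}/\theta_k\to u^\gamma$ as $k\to\infty$, for all $u>0$. The convergence is then locally uniform in $u$. For every $\eps>0$, Potter's bound
\begin{equation}\label{eq:potter}
\theta_j/\theta_k\le C_\eps\max\bigl((j/k)^{\gamma+\eps},(j/k)^{\gamma-\eps}\bigr)
\end{equation}
holds for all $j,k\ge1$ \cite[Section 1.5]{BGT}.

\begin{assumption}\label{ass2}
One of the following holds.
\begin{itemize}
\item[(R)] $(\theta_j)$ is regularly varying, with an arbitrary index $\gamma\in\bbR$.
\item[(E)] $\theta_j=\zeta_j\e{-q(j)}$, where $(\zeta_j)$ is regularly varying and $q\in C^2[1,\infty)$ is increasing and concave, with
\[
q'(y)\to0,\qquad yq''(y)\to0,\qquad\frac{q(y)-yq'(y)}{\log y}\to\infty\qquad(y\to\infty).
\]
\end{itemize}
\end{assumption}

Case (E) contains the weights where $q(y)$ equals, for large $y$, one of the functions $y^\alpha$ with $0<\alpha<1$, $(\log y)^\alpha$ with $\alpha>1$, or $y/(\log y)^\alpha$ with $\alpha>0$. In case (R) we put $q=0$ and $\zeta_j=\theta_j$. Let
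\[
\tilde\theta_j=\theta_j\,\e{jq'(j)}.
\]
In case (E), this sequence decays faster than any power. In both cases, concavity gives $c_j\theta_j\le C\tilde\theta_j$. So Theorem \ref{thm:giant} applies as soon as $\sum_j\theta_j/j<\infty$.

The comparison measure is $\bbQ_*=\bbQ_s^J$, with expectation $\bbE_*$, where $s$ and $J$ are as follows.
\begin{itemize}
\item In case (R) with $\gamma\le0$, let $J=\infty$ and $s=0$.
\item In case (R) with $\gamma>0$, let $J=\infty$, and let $s>0$ be the solution of $\bbE_sN=n$.
\item In case (E), let $J=\lfloor\sqrt n\rfloor$ and $s=-q'(y)$, where $y\in[m/2,2m]$ solves
\begin{equation}\label{eq:fixed}
y=n-\sum_{j\le J}\theta_jW_j\,\e{jq'(y)}.
\end{equation}
\end{itemize}
In \eqref{eq:fixed} we have $\theta_j\e{jq'(y)}\le\tilde\theta_j$. Uniformly in $y$, the right side is therefore $(1+o(1))m$ and its derivative is $O(n|q''(y)|)=o(1)$. So there is a unique solution. In all cases we define
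\[
m_L=n-\bbE_*M=n-\sum_{j\le J}\theta_jW_j\,\e{-sj},
\]
so that $s=-q'(m_L)$ in case (E). Let $\hat\bslambda$ denote $\bslambda$ with its largest component removed.

\begin{theorem}[Equivalence of ensembles]\label{thm:tv}
Suppose that Assumption \ref{ass2} holds.
\begin{itemize}
\item[(a)] Let $\sum_j\theta_j/j=\infty$, which forces $\delta<d$. Then the total variation distance between the laws of $(\lambda_x)_{x\ne0}$ under $\bbP_{L,n}$ and under $\bbQ_*$ tends to $0$.
\item[(b)] Let $\sum_j\theta_j/j<\infty$. Then the total variation distance between the law of $(\hat\bslambda,X)$ under $\bbP_{L,n}$ and $\bbQ_*\otimes p_m$ tends to $0$. Moreover, $H_*-T\todi\sum_jjN_j$, with $N_j$ independent Poisson variables of means $\theta_j/j$.
\end{itemize}
In both cases, $\bbP_{L,n}(H_*=H_0)\to1$ if $\delta<d$.
\end{theorem}

Part (b) is modeled on the theorem of Armend\'ariz and Loulakis \cite{AL} for conditioned i.i.d.\ variables, in which there is no tilt. The limit law of $H_*-T$ appears in \cite[Proposition 7.2]{EJU} for square traps.

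We will use the following observation three times. Let $P_n,Q_n$ be probability measures. If $P_n(G_n)\to1$, if $P_n(\,\cdot\cap G_n)$ is proportional to $D_n\,Q_n$, and if $D_n\to1$ in $L^1(Q_n)$, then the total variation distance between $P_n$ and $Q_n$ tends to $0$.

\begin{lemma}\label{lem:basic}
We have $s\to0$ and $m_L\sim m$. Under $\bbQ_*$, both $M-\bbE_*M$ and $\max_{x\ne0}H_x$ are $o(n)$ in probability. If $\sum_j\theta_j/j<\infty$, then $H_0$ is tight under $\bbQ_*$.
\end{lemma}

\begin{proof}
For fixed $t>0$ we have $\bbE_tN\le\rc^LL^d+O(1)<n$. This shows $s\to0$ when $\gamma>0$, and the other cases are clear. Since $\theta_j\e{-sj}\one_{j\le J}\le\tilde\theta_j$, dominated convergence gives $m_L\sim m$. The same bound gives the tightness of $H_0$. Outside the origin, the components of size larger than $K$ have expected mass at most $Cn\sum_{j>K}\tilde\theta_jj^{-\kappa}$. For the others, $\sum_{x\ne0}\bbE_*(\sum_{j\le K}jR_{xj})^2\le C_Kn$. We conclude with the inequalities of Markov and Chebyshev.
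\end{proof}

\subsection{Slowly varying weights}

The next lemma does not use Assumption \ref{ass2}. Let
\[
\sigc^2=\sum_{j\ge1}j\theta_j\int_{\bbR^d}\e{-jV(x)}\,\dd x\in(0,\infty].
\]

\begin{lemma}\label{lem:flat}
Let $\delta<d$. Put $a=\max(\frac12,\frac\delta d)$ if $\sigc<\infty$, and $a=\frac12(1+\frac\delta d)$ otherwise. Suppose that
\begin{equation}\label{eq:flat}
\lim_{k\to\infty}\ \max_{0\le i\le k^a}\Bigl|\frac{h_{k+i}}{h_k}-1\Bigr|=0 .
\end{equation}
Then the total variation distance between the laws of $(\lambda_x)_{x\ne0}$ under $\bbP_{L,n}$ and under $\bbQ$ tends to $0$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:flat}, we find $\eta_k\to0$ such that
\begin{equation}\label{eq:chain}
|\log(h_{k'}/h_k)|\le\eta_k\bigl(1+(k'-k)/k^a\bigr)\qquad\text{for all }k'\ge k .
\end{equation}
Summing over dyadic intervals gives $|\log h_k|=O(k^{1-a})=O(k^{1-\delta/d})$. By Corollary \ref{cor:origin} (a), the event $G=\{|M-\bbE M|\le m/2\}$ has $\bbP_{L,n}$-probability tending to $1$.

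By Lemma \ref{lem:W} (a), if $|t|\ell$ is small enough, then
\[
\log\bbE\,\e{t(M-\bbE M)}\le t^2\sum_jj\theta_jW_j\,\e{|t|j}\le Ct^2n\sum_j\frac{\theta_j}{j^\kappa}\,j\e{-cj/\ell}\le Ct^2n^{2a}.
\]
Indeed the last sum is always $O(\ell)$, and it is $O(1)$ if $\sigc<\infty$. Since $\ell\le Cn^a$, the variable $Y=(M-\bbE M)/n^a$ satisfies $\bbE\,\e{c|Y|}\le C$. In particular $\bbQ(G)\to1$. Let $D=\one_G\,h_{n-M}/h_{n-\bbE M}$. On $G$ we have $|\log D|\le o(1)(1+|Y|)$ by \eqref{eq:chain}. So $D\to1$ in $L^1(\bbQ)$, and the claim follows from \eqref{eq:density}.
\end{proof}

\begin{lemma}\label{lem:slow}
In case (R) with $\gamma=0$, \eqref{eq:flat} holds for every $a\in(0,1)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:h} gives $kh_k=\sum_{i<k}\theta_{k-i}h_i$. Let $\eps=(1-a)/5$, and let $k$ be so large that $k^{-\eps}\le\theta_j\le k^\eps$ for all $j\le2k$. Take $k\le k'\le k+k^a$ and put $S=\sum_{i<k'}h_i$. The recursion gives $k'h_{k'}\ge k^{-\eps}S$, and $h_i\le2k^{\eps-1}S$ for $k/2\le i<k'$. In the recursion for $k'h_{k'}$, the terms with $i>k-k^{1-4\eps}$ thus add up to $O(k^{-2\eps}S)=o(k'h_{k'})$. Hence, uniformly in $k'$,
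\[
k'h_{k'}\sim\sum_{i\le k-k^{1-4\eps}}\theta_{k'-i}h_i .
\]
In this sum $k-i\to\infty$ and $(k'-i)/(k-i)\to1$ uniformly, so $\theta_{k'-i}\sim\theta_{k-i}$. Comparing with the case $k'=k$ gives $h_{k'}\sim h_k$.
\end{proof}

\subsection{Growing weights}

Consider case (R) with $\gamma>0$, and let $\Lambda=\theta_{1/s}$. Then $\Lambda\ge s^{-\gamma/2}$. By \eqref{eq:potter},
\[
\sum_jj^{\alpha-1}\theta_j\e{-sj}\sim\Gamma(\gamma+\alpha)\,\Lambda s^{-\alpha}\qquad(\alpha=1,2,3).
\]
For $\alpha=1$ the left side is $\bbE_sH_0=m_L$, so
\begin{equation}\label{eq:s}
\Gamma(\gamma+1)\,\Lambda/s\sim m .
\end{equation}
By dominated convergence, $s^\kappa m_L=\sum_j\theta_jj^{-\kappa}(sj)^\kappa\e{-sj}\to0$. Since $m_L\asymp\ell^\kappa$, this means that $s\ell\to0$. With Lemma \ref{lem:W} (a) we get
\begin{equation}\label{eq:offorigin}
\sum_jj^{\alpha-1}\theta_jW_j\le Cn\ell^{\alpha-1}=o(\Lambda s^{-\alpha})\qquad(\alpha=2,3).
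\end{equation}
Thus the variance of $M$ under $\bbQ_s$ is negligible compared with that of $H_0$. We combine this with a local limit theorem, of a kind that is familiar for non-spatial partitions \cite{EG}.

\begin{lemma}\label{lem:llt}
Let $S=\sum_jjN_j$, where the $N_j$ are independent Poisson variables whose means $\nu_j$ satisfy $\frac{\theta_j}j\e{-sj}\one_{j\le3/s}\le\nu_j\le w_j\e{-sj}$. Let $\bar S$ and $\tau^2$ be the mean and the variance of $S$. Then $\tau^2\asymp\Lambda s^{-2}$, and
\[
\sup_{i\in\bbZ}\Bigl|\sqrt{2\pi}\,\tau\,\bbP(S=i)-\e{-(i-\bar S)^2/2\tau^2}\Bigr|\to0 .
\]
\end{lemma}

\begin{proof}
The estimates above give $\sum_jj^\alpha\nu_j\asymp\Lambda s^{-\alpha}$ for $\alpha=2,3$. The characteristic function $\varphi$ of $S-\bar S$ thus satisfies $\varphi(u/\tau)=\exp(-u^2/2+O(|u|^3\Lambda^{-1/2}))$. Let $K=\lceil1/s\rceil$. For $|t|\le\pi$,
\[
\sum_{K<j\le2K}(1-\cos tj)\ge K-\Bigl|\frac{\sin(Kt/2)}{\sin(t/2)}\Bigr|\ge cK\min(1,K^2t^2).
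\]
Since $\nu_j\ge c\Lambda/K$ in this range, we get $|\varphi(u/\tau)|\le\e{-cu^2}+\e{-c\Lambda}$ for $|u|\le\pi\tau$. As $\tau\e{-c\Lambda}\to0$, the claim follows by Fourier inversion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv} (a)]
We are in case (R) with $\gamma\ge0$. For $\gamma=0$, use Lemmas \ref{lem:flat} and \ref{lem:slow}. Let $\gamma>0$, and apply Lemma \ref{lem:llt} to $H_0$ under $\bbQ_s$. The density in \eqref{eq:density} is proportional to $\sqrt{2\pi}\,\tau\,\bbQ_s(H_0=i)$ evaluated at $i=n-M$. Since $n=\bbE_sH_0+\bbE_sM$, this equals
\[
\exp\bigl(-(M-\bbE_sM)^2/2\tau^2\bigr)+o(1),
\]
with a uniform error. By \eqref{eq:offorigin}, it tends to $1$ in $L^1(\bbQ_s)$. In both cases, Lemma \ref{lem:basic} then shows that $H_*=H_0$ with probability tending to $1$.
\end{proof}

\subsection{Decaying weights}

\begin{proof}[Proof of Theorem \ref{thm:tv} (b)]
Let $J'=\min(J,m/4)$. Let $G$ be the event that $|T-m_L|\le m/2$ and that all other components have size at most $J'$. We have $\sum_{j>J'}\tilde\theta_j(1+W_j)/j\to0$. In case (R) this is because the terms are at most $C\theta_j(j^{-1}+j^{-\kappa})$, and in case (E) because of the fast decay of $\tilde\theta_j$. It follows that $\bbQ_*(T\le J')\to1$. By Lemma \ref{lem:merge} and Theorem \ref{thm:giant}, it also follows that $\bbP_{L,n}(G)\to1$.

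Let $\bsmu$ be a configuration with all components of size at most $J'$. Put $Y=N(\bsmu)-\bbE_*M$ and $k=n-N(\bsmu)=m_L-Y$. If $|Y|\le m/2$, then $k>J'$, and \eqref{eq:P} gives
\begin{equation}\label{eq:removed}
\bbP_{L,n}(\hat\bslambda=\bsmu,\,X=x)\ \propto\ \bbQ_*(\bsmu)\,w_k\e{-sk}\,p_k(x)\ \propto\ \bbQ_*(\bsmu)\,\frac{g_k}{g_m}\,\e{\Phi(Y)}\,p_k(x),
\end{equation}
where
\[
g_k=\frac{\zeta_k}k(1+W_k),\qquad\Phi(y)=q(m_L)-q(m_L-y)-q'(m_L)y\ge0 .
\]
The ratio $g_k/g_m$ is bounded for $|Y|\le m/2$. By Lemma \ref{lem:basic}, $k/m\to1$ in $\bbQ_*$-probability. In view of \eqref{eq:pk} and \eqref{eq:removed}, the claim on total variation follows once we show that
\begin{equation}\label{eq:goal}
\bbE_*\bigl[(\e{\Phi(Y)}-1)\one_{|Y|\le m/2}\bigr]\to0 .
\end{equation}

In case (R), $\Phi=0$. In case (E), let $u_*=q'(J)-q'(m_L)+1/J$. We have $\Phi'(y)=q'(m_L-y)-q'(m_L)$. So there is $\eta_n\to0$ such that
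\begin{equation}\label{eq:Phi}
|\Phi'(y)|\le\eta_n|y|/n\quad\text{and}\quad\Phi'(y)\le u_*-1/J\qquad\text{for }|y|\le m/2 .
\end{equation}
For $u\le u_*$ and $j\le J$ we have $\theta_j\e{(u_+-s)j}\le{\rm e}\,\tilde\theta_j$, where $u_+=\max(u,0)$. Hence, for some constant $C_1$ and all $u\in(-\infty,u_*]$,
\[
\log\bbE_*\e{uY}\le u\,\bbE_*H_0+\frac{u^2}2\sum_{j\le J}j^2w_j\,\e{(u_+-s)j}\le C+\frac{C_1nu^2}2 .
\]
Optimizing Chernoff's bound over $u$, we obtain for $y>0$
\[
\bbQ_*(Y>y)\le C\exp\Bigl(-\int_0^y\min\Bigl(u_*,\frac z{C_1n}\Bigr)\dd z\Bigr),\qquad\bbQ_*(Y<-y)\le C\e{-y^2/2C_1n}.
\]
By \eqref{eq:Phi}, the integrand exceeds $\Phi'(z)$ by at least $\min(n^{-1/2},z/2C_1n)$ for $0\le z\le m/2$. Also $\Phi(-y)\le\eta_ny^2/2n$. For both signs it follows that
\[
\e{\Phi(\pm y)}\,\bbQ_*(\pm Y>y)\le C\e{-y/\sqrt n}\qquad(0<y\le m/2).
\]
The left side of \eqref{eq:goal} is therefore at most
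\[
\sum_\pm\int_0^{m/2}|\Phi'(\pm y)|\,\e{\Phi(\pm y)}\,\bbQ_*(\pm Y>y)\,\dd y\le C\eta_n\int_0^\infty\frac yn\,\e{-y/\sqrt n}\,\dd y=C\eta_n .
\]
This proves \eqref{eq:goal}.

By Lemma \ref{lem:basic}, all sites of $\hat\bslambda$ have occupation $o(n)$ in probability. So $H_*=H_X=T+H_X(\hat\bslambda)$ with probability tending to $1$. If $\delta<d$, then also $X=0$ with probability tending to $1$. Under $\bbQ_*\otimes p_m$ and given $X$, the $R_{Xj}$ are independent Poisson variables with means $\frac{\theta_j}j\e{-sj-jV(X/L)}\one_{j\le J}\le\tilde\theta_j/j$. Since $s\to0$ and $X/L\to0$ in probability, these means converge in $\ell^1(\bbN)$ to $(\theta_j/j)$. This gives the limit law of $H_*-T$.
\end{proof}

\section{Fluctuations of the condensate}
\label{sec:fluct}

\subsection{Limit laws}

In case (R), let $\beta=\kappa-\gamma$. Assumption \ref{ass1} implies $\beta\ge1$. The variance $\sigc^2$ is finite if $\beta>2$ and in case (E), and it is infinite if $\beta<2$. For $\beta<2$ the limit law is decided by $\theta_\ell$, the weight at the size $\ell=L^\delta$ where components begin to be confined to the origin.

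\begin{theorem}[Fluctuations]\label{thm:fluct}
Suppose that Assumption \ref{ass2} holds. Along any sequence $n\to\infty$ we have
\[
\frac{H_*-m_L}{b_L}\todi Z
\]
in each of the following situations.
\begin{itemize}
\item[(a)] If $\sigc<\infty$, then $b_L=L^{d/2}$ and $Z\sim\caN(0,\sigc^2)$.
\item[(b)] If $\beta=2$ and $\sigc=\infty$, then $Z\sim\caN(0,v)$, and $b_L$ is the largest solution of
\[
b^2=L^d\,U(\min(b,\ell)),\qquad\text{where }U(y)=\sum_{j\le y}j^{1-\kappa}\theta_j .
\]
\item[(c)] If $\beta<2$ and $\theta_\ell\to\infty$, then $b_L=\ell\sqrt{\theta_\ell}$, and $Z$ is centered normal with variance $\Gamma(\gamma+2)\sum_{x\ne0}\|x\|^{-\delta(\gamma+2)}$.
\item[(d)] If $\beta<2$ and $\theta_\ell\to\theta\in(0,\infty)$, then $b_L=\ell$ and $Z=\sum_{x\ne0}(\theta-G_x)/\|x\|^\delta$. The $G_x$ are i.i.d.\ Gamma$(\theta,1)$ variables and the series converges in $L^2$.
\item[(e)] If $1<\beta<2$ and $\theta_\ell\to0$, then $b_L$ is any sequence with $b_L\to\infty$ and $L^d\theta_{b_L}b_L^{-\kappa}\to1$, and $Z$ is the $\beta$-stable variable with
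\[
\log\bbE\,\e{\ii tZ}=v\int_0^\infty\bigl(\e{-\ii tu}-1+\ii tu\bigr)\frac{\dd u}{u^{1+\beta}} .
\]
\item[(f)] If $\beta=1$ and $\theta_\ell\to0$, then (e) holds with $m_L$ replaced by $m_L+\sum_{j>b_L}\theta_jW_j$, and with the term $\ii tu$ replaced by $\ii tu\one_{u\le1}$.
\end{itemize}
The same limits hold for $H_0$ if $\delta<d$, and for $T$ if $\sum_j\theta_j/j<\infty$. The shift $\Delta_L=m_L-(\rho-\rc^L)L^d$ is zero in case (R) with $\gamma\le0$. In the other cases,
\begin{equation}\label{eq:shift}
\Delta_L=(1+o(1))\,s\,b_L^2\Var(Z)+o(1).
\end{equation}
\end{theorem}

The list is exhaustive. Indeed $\theta_\ell\to\infty$ if $\gamma>0$ and $\theta_\ell\to0$ if $\gamma<0$. If $\gamma=0$, every sequence has a subsequence along which $\theta_\ell$ converges in $[0,\infty]$.

For $\theta_j\equiv1$ the result goes back to Buffet and Pul\'e \cite{BP} and to Chatterjee and Diaconis \cite{CD}. In the disordered model of \cite{MMU}, normal and stable limits are proved for decaying power laws, in the regime that corresponds to $\delta>d$. Table \ref{table} compares our theorem with \cite[Theorems 6.3--6.6]{EJU}, where $V$ is an exact power. The extension of the stable limit law to $\delta\ge d$ is posed as an open problem in \cite{EJU}. It is false for $H_0$ by Corollary \ref{cor:origin} (c), and true for $H_*$ by (e).

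\begin{table}[htb]
\begin{tabular}{l|lll}
\hline\hline
region & order of $b_L$ & limit & part covered in \cite{EJU}\\
\hline
$\kappa>\gamma+2$ & $L^{d/2}$ & normal & $\kappa>1$ and $\gamma<1/3$\\
$\kappa=\gamma+2$ & $(L^d\log L)^{1/2}$ & normal & none\\
$\kappa<\gamma+2$, $\gamma>0$ & $L^{\delta(1+\gamma/2)}$ & normal & $\kappa>(1+\gamma)(1+\gamma/2)$\\
$\kappa<2$, $\gamma=0$ & $L^\delta$ & Gamma series & all\\
$\kappa<\gamma+2$, $\gamma<0$ & $L^{d/(\kappa-\gamma)}$ & stable & $\kappa>1$\\
\hline\hline
\end{tabular}
\vspace{2mm}
\caption{\label{table}\footnotesize The phase diagram for $\theta_j=j^\gamma$, with $\kappa=d/\delta$. The five regions exhaust the domain $\kappa>\gamma+1$ where $\rc<\infty$.}
\end{table}

The shift was anticipated in \cite[Section 6.2]{EJU}. By \eqref{eq:shift}, it is negligible exactly when $sb_L\to0$. For $\theta_j=j^\gamma$ with $\gamma>0$, it is positive and $s\sim(\Gamma(1+\gamma)/m)^{1/(1+\gamma)}$ by \eqref{eq:s}. The centering $(\rho-\rc^L)L^d$ of \cite{EJU} is then correct if and only if $\gamma<1$ and $\kappa>(1+\gamma)(1+\gamma/2)$. For $\theta_j=\zeta_j\e{-j^\alpha}$, the shift is negative:
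\[
\Delta_L\sim-\alpha(\rho-\rc)^{\alpha-1}\sigc^2L^{d\alpha}.
\]
It is negligible if and only if $\alpha<\frac12$. This is the counterpart of the shift known for sums of i.i.d.\ variables \cite{AGL,EJU2}.

We also obtain a central limit theorem without Assumption \ref{ass2}.

\begin{theorem}\label{thm:clt}
Let $\delta<d$ and $\sigc<\infty$, and suppose that \eqref{eq:flat} holds with $a=\max(\frac12,\frac\delta d)$. Then
\[
\frac{H_0-(\rho-\rc^L)L^d}{\sigc L^{d/2}}\todi\caN(0,1).
\]
\end{theorem}

In \cite[Theorem 6.3]{EJU}, a growth condition and a strictly larger exponent are required. For $\delta\le d/2$ our exponent is optimal. Indeed the weights $\theta_j=j\e{-\sqrt j}$ have $h_k\sim C\e{-\sqrt k}$ by \cite[Theorem 2.5]{EJU}. So \eqref{eq:flat} holds for all $a<\frac12$, while the shift is of order $L^{d/2}$.

\begin{proof}[Proof of Theorems \ref{thm:fluct} and \ref{thm:clt}]
By Theorem \ref{thm:tv} and Lemma \ref{lem:basic}, and since $b_L\to\infty$, it is enough to find the limit law of $(\bbE_*M-M)/b_L$ under $\bbQ_*$. For Theorem \ref{thm:clt} we use Lemma \ref{lem:flat} instead, with $\bbQ_*=\bbQ$ and $\tilde\theta_j=\theta_j$. The logarithm of the characteristic function is
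\begin{equation}\label{eq:cf}
\sum_{j\ge1}a_j\,\psi(j/b_L),\qquad a_j=\frac{\theta_j}jW_j\,\e{-sj}\one_{j\le J},\quad\psi(y)=\e{-\ii ty}-1+\ii ty .
\end{equation}
Here $t$ is fixed, so $|\psi(y)|\le C\min(y^2,y)$.

\emph{Case (a) and Theorem \ref{thm:clt}.} The $j$th term of \eqref{eq:cf} tends to $-\frac{t^2}2j\theta_j\int\e{-jV}$ and is bounded by $Cj^{1-\kappa}\tilde\theta_j$. We conclude by dominated convergence.

In the remaining cases (R) holds. Then $\e{-sj}\le1$, and $\e{-sj}\to1$ uniformly for $j=O(\ell)$.

\emph{Case (b).} Let $k=\min(b_L,\ell)$, which tends to infinity. By Karamata's theorem \cite[Section 1.5]{BGT}, $U$ is slowly varying, $k^{2-\kappa}\theta_k=o(U(k))$, and $\sum_{j>k}\theta_jj^{-\kappa}\sim k^{1-\kappa}\theta_k$. Also $U(k)\to\infty$. Fix $\eps>0$. For $j\le\eps k$ we have $\psi(j/b_L)=-\frac12t^2(j/b_L)^2(1+O(\eps))$. By Lemma \ref{lem:W} (b), $W_jj^\kappa/L^d$ is close to $v$ for $1/\eps\le j\le\eps k$, with an error that vanishes with $\eps$. Since $L^dU(\eps k)\sim b_L^2$, the terms $j\le\eps k$ contribute $-vt^2/2$ in the limit $L\to\infty$ followed by $\eps\to0$. For the other terms we use $\min(1,b_L/j)\,\e{-cj/\ell}\le Ck/j$, which gives
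\[
\sum_{j>\eps k}a_j|\psi(j/b_L)|\le\frac{CL^dk}{b_L^2}\sum_{j>\eps k}\frac{\theta_j}{j^\kappa}\le C_\eps\frac{k^{2-\kappa}\theta_k}{U(k)}\to0 .
\]

\emph{Cases (c) and (d).} Write \eqref{eq:cf} as $\int_0^\infty\ell a_j\psi(j/b_L)\,\dd u$ with $j=\lceil u\ell\rceil$. For fixed $u$, Lemma \ref{lem:W} (b) gives $\ell a_j\sim\theta_\ell\,u^{\gamma-1}\Theta(u)$. In both cases $b_L^2\asymp\ell^2\theta_\ell$. By Lemma \ref{lem:W} (a) and \eqref{eq:potter}, the integrand is then bounded by $Cu^{1-\beta-\eps}\e{-cu}$, which is integrable for $\eps<2-\beta$. The limits in the two cases are
\[
-\frac{t^2}2\int_0^\infty u^{\gamma+1}\Theta(u)\,\dd u\qquad\text{and}\qquad\theta\int_0^\infty\psi(u)\,\Theta(u)\,\frac{\dd u}u .
\]
We insert the series for $\Theta$ and integrate term by term. The first integral is the variance in (c). In the second, $\theta u^{-1}\e{-u\|x\|^\delta}\dd u$ is the L\'evy measure of $G_x/\|x\|^\delta$, which gives (d).

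\emph{Cases (e) and (f).} Here $\gamma\le0$ and $s=0$. The function $\phi(y)=\theta_yy^{-\kappa}$ is regularly varying with index $-\beta$, so $b_L$ exists. Since $\phi(\ell)/\phi(b_L)\sim\theta_\ell\to0$, we have $b_L=o(\ell)$. Write \eqref{eq:cf} as $\int_0^\infty b_La_j\psi(j/b_L)\,\dd u$ with $j=\lceil ub_L\rceil$. By Lemma \ref{lem:W} (b), $b_La_j\to vu^{-1-\beta}$. By \eqref{eq:potter}, the integrand is bounded by $C\min(u^{1-\beta-\eps},u^{-\beta+\eps})$. This is integrable for small $\eps$ if $1<\beta<2$, and (e) follows. In case (f), the change of centering replaces $\psi(y)$ by $\e{-\ii ty}-1+\ii ty\one_{y\le1}$. The same argument applies with the bound $C\min(u^{-\eps},u^{-2+\eps})$.

\emph{The shift.} We have $\Delta_L=\bbE M-\bbE_*M$. In case (E), the terms $j>J$ contribute $o(1)$. Apart from them, for $s\ne0$,
\[
\frac{\Delta_L}{sb_L^2}=\sum_{j\le J}\frac{\theta_j}jW_j\,\frac{1-\e{-sj}}{sj}\Bigl(\frac j{b_L}\Bigr)^2 .
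\]
The factor $(1-\e{-sj})/sj$ lies between $1$ and $\e{-sj}$, and we are in one of the cases (a), (b), (c). The computations above apply with $y^2$ in place of $\psi(y)$, and they give the limit $\Var(Z)$. In case (b), note that $\gamma>0$ implies $\kappa>2$ and $k=\ell$, so the factor $\min(1,b_L/j)$ is not needed.
\end{proof}

\begin{remark}
The square trap of \cite[Section 7]{EJU} corresponds to $\kappa=0$, $\ell=\infty$ and $v=1$. There $W_j\sim L^d$ does not depend on $j$, the law $p_j$ is uniform, and $h_k$ is bounded when $\sum_j\theta_j<\infty$. With these facts in place of Lemma \ref{lem:W}, the proofs of Lemma \ref{lem:short}, of Theorem \ref{thm:giant} (with $X$ uniform), of Theorem \ref{thm:tv} (b) and of cases (a), (b), (e), (f) above are unchanged. So the limit law for $T$ in \cite[Theorem 7.3]{EJU} extends to all summable weights in Assumption \ref{ass2}. For regularly varying weights this overlaps with the results of Sun \cite{Sun}, whose hypotheses exclude case (E).
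\end{remark}

\subsection{Size of the largest component}

Theorem \ref{thm:fluct} describes $T$ when $\sum_j\theta_j/j<\infty$. For weights close to a constant, the largest components are macroscopic and have Poisson--Dirichlet statistics; see \cite{BU,EP}, and \cite{Sun2} for more general spectra. For growing weights the condensate splits into many components, and the largest one has Gumbel fluctuations. The longest cycles of non-spatial permutations with polynomial weights were studied by Zeindler \cite{Z}.

\begin{proposition}
In case (R) with $\gamma>0$, let $k_L$ be the smallest integer $k$ with $\sum_{j>k}\frac{\theta_j}j\e{-sj}\le1$. Then for every $y\in\bbR$,
\[
\bbP_{L,n}\bigl(s(T-k_L)\le y\bigr)\to\exp(-\e{-y}).
\]
\end{proposition}

\begin{proof}
Since $\Lambda\to\infty$, we have $sk_L\to\infty$. Whenever $sk\to\infty$, we have $W_k\to0$ because $s\ell\to0$. By \eqref{eq:potter} we then get, for $\alpha=0,1,2$,
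\begin{equation}\label{eq:tail}
\sum_{j>k}j^\alpha w_j\e{-sj}\sim\sum_{j>k}j^{\alpha-1}\theta_j\e{-sj}\sim k^\alpha\,\frac{\theta_k\e{-sk}}{sk}.
\end{equation}
For $\alpha=0$, the values at $k_L-1$ and $k_L$ are equivalent, so both tend to $1$. With \eqref{eq:potter}, this also gives $sk_L=O(\log\Lambda)$. Now let $k=k_L+\lfloor y/s\rfloor$. Then the sum for $\alpha=0$ tends to $\e{-y}$, so $\bbQ_s(T\le k)\to\exp(-\e{-y})$. By \eqref{eq:cond},
\[
\bbP_{L,n}(T\le k)=\bbQ_s(T\le k)\,\frac{\bbQ_s^k(N=n)}{\bbQ_s(N=n)} .
\]
By \eqref{eq:tail}, passing from $\bbQ_s$ to $\bbQ_s^k$ changes the mean of $N$ by $O(k)$ and its variance by $O(k^2)$. We have $k=o(\sqrt\Lambda/s)$ and $\bbE_sN=n$. So the ratio tends to $1$ by Lemma \ref{lem:llt}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} I.~Armend\'ariz, S.~Grosskinsky, M.~Loulakis, \emph{Zero-range condensation at criticality}, Stochastic Process. Appl. 123 (2013), 3466--3496.

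\bibitem{AL} I.~Armend\'ariz, M.~Loulakis, \emph{Conditional distribution of heavy tailed random variables on large deviations of their sum}, Stochastic Process. Appl. 121 (2011), 1138--1147.

\bibitem{vdBL} M.~van den Berg, J.~T.~Lewis, \emph{On generalized condensation in the free boson gas}, Physica A 110 (1982), 550--564.

\bibitem{BU} V.~Betz, D.~Ueltschi, \emph{Spatial random permutations and Poisson--Dirichlet law of cycle lengths}, Electron. J. Probab. 16 (2011), 1173--1192.

\bibitem{BUV} V.~Betz, D.~Ueltschi, Y.~Velenik, \emph{Random permutations with cycle weights}, Ann. Appl. Probab. 21 (2011), 312--331.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BP} E.~Buffet, J.~V.~Pul\'e, \emph{Fluctuation properties of the imperfect Bose gas}, J. Math. Phys. 24 (1983), 1608--1616.

\bibitem{CD} S.~Chatterjee, P.~Diaconis, \emph{Fluctuations of the Bose--Einstein condensate}, J. Phys. A 47 (2014), 085201.

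\bibitem{EP} D.~Elboim, R.~Peled, \emph{Limit distributions for Euclidean random permutations}, Comm. Math. Phys. 369 (2019), 457--522.

\bibitem{EJU} N.~M.~Ercolani, S.~Jansen, D.~Ueltschi, \emph{Random partitions in statistical mechanics}, Electron. J. Probab. 19 (2014), no.~82, 1--37.

\bibitem{EJU2} N.~M.~Ercolani, S.~Jansen, D.~Ueltschi, \emph{Singularity analysis for heavy-tailed random variables}, J. Theoret. Probab. 32 (2019), 1--46.

\bibitem{EG} M.~M.~Erlihson, B.~L.~Granovsky, \emph{Limit shapes of Gibbs distributions on the set of integer partitions: the expansive case}, Ann. Inst. H. Poincar\'e Probab. Statist. 44 (2008), 915--945.

\bibitem{GL} C.~Godr\`eche, J.~M.~Luck, \emph{Condensation in the inhomogeneous zero-range process: an interplay between interaction and diffusion disorder}, J. Stat. Mech. (2012), P12013.

\bibitem{MMU} C.~Mailler, P.~M\"orters, D.~Ueltschi, \emph{Condensation and symmetry-breaking in the zero-range process with weak site disorder}, Stochastic Process. Appl. 126 (2016), 3283--3309.

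\bibitem{Sun} W.~Sun, \emph{On the condensation and fluctuations in reversible coagulation-fragmentation models}, arXiv:2404.09287.

\bibitem{Sun2} W.~Sun, \emph{Macroscopic Feynman cycles and Poisson--Kingman universality in Bose condensation}, arXiv:2607.04264.

\bibitem{Z} D.~Zeindler, \emph{Long cycle of random permutations with polynomially growing cycle weights}, arXiv:1911.06649.

\end{thebibliography}

\end{document}
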